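# Optimal charge-mass ratio bounds for finite Hawking emissions from charged black holes with scalar hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Successive Hawking quanta are correlated in the tunneling picture, and requiring their mutual information to be non-negative restricts their charge-mass ratio. The known bounds concern identical quanta and were obtained in limiting regimes or numerically. We derive a closed-form bound for two quanta of arbitrary and unequal size, emitted by a static charged black hole with conformal scalar hair. It holds up to extremality, and both of its edges are optimal. For identical quanta we extend it to rotating black holes and show that rotation never widens the allowed range. We also show that the energy-dependent entropy term previously reported for this black hole is path dependent, and that it is absent when the scalar field is continuous across the emitted shell. The upper bound on the charge-mass ratio then increases with the scalar charge, contrary to the earlier result.

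## 1 Introduction

Hawking radiation [1] ceases to be exactly thermal once the emitted quantum acts back on the geometry. Kraus and Wilczek [2] and Parikh and Wilczek [3] computed this effect, which leads to the tunneling rate $\Gamma\sim \exp(\Delta S)$, with $\Delta S$ the change in black hole entropy. Zhang and Zhao treated charged quanta from the Reissner-Nordström (RN) [4] and Kerr-Newman [5] black holes, and Zhu [6] allowed the quanta arbitrary angular momentum. Sarkar and Kothawala [7] related the result to the first law.

Zhang, Cai, You and Zhan [8] measured the resulting correlation between two emissions by a mutual information $S_{MI}$. Kim and Wen [9] proposed $S_{MI}\ge0$ as a selection rule. For two identical soft quanta of energy $\omega$ and charge $q$, emitted far from extremality, they found $|q|/\omega\le\sqrt2$. They also considered the near-extremal limit and the last stage of evaporation, and studied general RN black holes numerically. Chatrabhuti and Upathambhakul [10] gave an asymptotic and numerical treatment of the Kerr-Newman case. Di Gennaro and Ong [11] examined the consequences for cosmic censorship. They noticed that a lower bound appears near the Davies point, and left open whether this is a coincidence.

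Chowdhury [12] applied these ideas to Astorino's black hole [13], which has ADM mass $E$, electric charge $e$ and scalar charge $s$. Keeping $s$ fixed during the emission, he obtained an extra energy-dependent term in $\ln\Gamma$. For identical soft quanta far from extremality he found

$$
\frac q\omega\le-\frac{2sE}{e^3}+\sqrt{\Big(\frac{2sE}{e^3}\Big)^2+2g},\qquad g=1+\frac{s}{e^2},\tag{1}
$$

which decreases with $s$ in that regime.

Here we first show that the quantity to be kept fixed is $g$. We then remove the restrictions to soft quanta, equal quanta and weakly charged black holes. For identical quanta of any size and angular momentum, our result is that $S_{MI}\ge0$ implies

$$
\sqrt g\,\gamma_-(x)\le\frac q\omega\le\sqrt g\,\gamma_+(x),\qquad
\gamma_\pm(x)=\frac{x^3\pm[b(1+b)]^{3/2}}{1+b^3},\tag{2}
$$

where $x=(e-q)/[\sqrt g\,(E-\omega)]$ and $b=\sqrt{1-x^2}$. Neither edge can be improved for any $x$. For static black holes a corresponding statement holds for unequal quanta.

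For infinitesimal quanta the edges in (2) are the null directions of the Hessian of the entropy. This is the Ruppeiner metric, studied for RN by Åman, Bengtsson and Pidokrajt [14]. Our main step is to prove that, outside this window, every higher order in the emitted energies and charges lowers $S_{MI}$ or leaves it unchanged. To our knowledge the resulting finite-emission bounds are new even for $s=0$.

Sec. 2 describes the black hole and Sec. 3 its tunneling rate. The bounds are proved in Sec. 4 and discussed in Sec. 5. We set $G=\hbar=k_B=1$, and the speed of light is also unity.

## 2 The scalar-hairy black hole

The action of Einstein-Maxwell theory with a conformally coupled scalar is

$$
I=\frac1{16\pi}\int d^4x\,\sqrt{-\det g_{\mu\nu}}\,\Big[\Big(1-\frac{4\pi}{3}\psi^2\Big)R-F_{\mu\nu}F^{\mu\nu}-8\pi(\nabla\psi)^2\Big].\tag{3}
$$

Astorino's solution [13] has the Kerr-Newman gauge field with charge $e$, and the metric

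$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2,\tag{4}
$$

with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+e^2+s$. The scalar field is constant, $\psi^2=3s/[4\pi(e^2+s)]$, and we take $s\ge0$. The static black hole of Ref. [12] is the case $a=0$.

A constant scalar replaces Newton's constant by [13]

$$
g=\Big(1-\frac{4\pi}3\psi^2\Big)^{-1}=1+\frac s{e^2}.\tag{5}
$$

The first expression defines $g$ also at $e=0$. The ADM mass, angular momentum and entropy are therefore

$$
E=\frac Mg,\qquad J=aE,\qquad S=\frac{\pi(r_+^2+a^2)}{g},
$$

where $r_\pm$ are the roots of $\Delta$. The inverse temperature, horizon potential and angular velocity are

$$
\beta=\frac{4\pi(r_+^2+a^2)}{r_+-r_-},\qquad\Phi=\frac{er_+}{r_+^2+a^2},\qquad\Omega=\frac a{r_+^2+a^2}.
$$

With the rescaled mass $m=\sqrt g\,E$, the entropy takes the ordinary Kerr-Newman form

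$$
S=2\pi\Big[m^2-\frac{e^2}2+\sqrt{K^2-J^2}\Big],\qquad K(m,e)=m\sqrt{m^2-e^2}.\tag{6}
$$

We call a state *admissible* if $m\ge|e|$ and $|J|\le K$. Thus $K$ is the extremal angular momentum. Differentiating (6), with $g$ allowed to vary, gives

$$
dS=\beta\,(dE-\Phi\,de-\Omega\,dJ)+\frac{\beta E}{2g}\,dg.\tag{7}
$$

The last term is analogous to the one found by Gibbons, Kallosh and Kol [15] when a scalar modulus is varied at infinity.

## 3 Tunneling rate of charged particles

We work in the model of Refs. [3–6, 12]. The geometry on each side of the outgoing shell belongs to the stationary family, and only the exponent of the rate is kept.

In coordinates regular at the future horizon, an outgoing particle with energy $\omega$, charge $q$ and angular momentum $j$ has a radial momentum with singular part $2[(r^2+a^2)\omega-aj-qer]/\Delta$. The pole at $r_+$ gives its action the imaginary part $\frac12\beta(\omega-\Phi q-\Omega j)$. Back-reaction is included by summing such contributions as the black hole parameters run from their initial to their final values. Hence

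$$
\ln\Gamma=\int\Theta,\qquad\Theta=\beta\,(dE-\Phi\,de-\Omega\,dJ)=dS-\frac{\beta E}{2g}\,dg.\tag{8}
$$

Suppose first that $J=0$ and that $s>0$ is fixed, as in Ref. [12]. Then $dg=-2s\,de/e^3$, and

$$
\ln\Gamma=\Delta S+\int\frac{\beta Es}{g\,e^3}\,de.
$$

Using $r_++r_-=2gE$ and $r_+r_-=ge^2$, one finds that this integral is exactly the energy-dependent term $\Delta S_\omega$ of Ref. [12].

Now $\beta E=2\pi m^2(1+b)^2/b$ with $b=\sqrt{1-e^2/m^2}$, so

$$
d\Theta=\frac{\beta s}{g\,e^3}\,\frac{b^2+2b-1}{b^2}\;dE\wedge de.\tag{9}
$$

This vanishes only on the curve $b=\sqrt2-1$. At fixed $s$, the exponent therefore depends on the order in which the energy and charge of a single quantum are removed. It is not the change of any entropy function.

The remedy lies in the matching of $\psi$. The region outside the shell is unaffected by the emission, so $\psi$ retains its value there. Inside the shell $\psi$ is again constant. A difference $\delta\psi$ across a shell of width $\ell$ would carry a gradient energy proportional to $(\delta\psi)^2/\ell$, which diverges for a thin shell. A shell of finite energy thus has the same $\psi$ on both sides. By (5), $g$ is conserved, and the scalar charge changes as

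$$
s\longrightarrow s\,\frac{(e-q)^2}{e^2}.\tag{10}
$$

With $dg=0$ the form $\Theta$ is exact, and (8) reduces to the standard result

$$
\ln\Gamma(X;p)=S(X-p)-S(X),\qquad X=(m,e,J),\quad p=(w,q,j),\quad w=\sqrt g\,\omega.\tag{11}
$$

## 4 Charge-mass ratio bounds from the mutual information of successive quanta

The mutual information of two emissions is defined by [8, 9]

$$
S_{MI}=\ln\Gamma(X-p_1;p_2)-\ln\Gamma(X;p_2).
$$

This definition shows where (1) comes from. For soft quanta, (8) gives $S_{MI}\simeq p_1^\mu p_2^\nu\,\partial_\mu\Theta_\nu$, with indices running over the black hole parameters. Far from extremality $\Theta\simeq8\pi gE\,dE-4\pi e\,de$, so at fixed $s$

$$
S_{MI}\simeq4\pi\Big(2g\,\omega_1\omega_2-q_1q_2-\frac{4sE}{e^3}\,q_1\omega_2\Big).
$$

For identical quanta this reproduces (1). The last term causes the decrease with $s$. It is not symmetric in the two quanta, and its coefficient is the curl (9).

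From now on we use (11), for which

$$
S_{MI}=D[S],\qquad D[F]\equiv F(X)+F(X-p_1-p_2)-F(X-p_1)-F(X-p_2).\tag{12}
$$

We assume only that $\omega_i>0$ and that the four states in (12) are admissible, as they must be for $S_{MI}$ to be defined. These states are $C\pm\delta_+$ and $C\pm\delta_-$, where

$$
C=(m_C,e_C,J_C)=X-\tfrac12(p_1+p_2),\qquad\delta_\pm=\tfrac12(p_1\pm p_2).
$$

Define

$$
x=\frac{e_C}{m_C},\qquad b=\sqrt{1-x^2},\qquad z_i=\frac{q_i}{w_i}=\frac{q_i}{\sqrt g\,\omega_i}.
$$

If $|x|=1$, all four states lie on one extremal ray and $z_1=z_2=x=\gamma_\pm(x)$. We therefore assume $|x|<1$.

### 4.1 The window for soft quanta

For a quadratic function $F$, $D[F]$ equals the Hessian $F''(p_1,p_2)$. The Hessian of $K$ at $C$ is $K''(p_1,p_2)=w_1w_2\,\chi(z_1,z_2)$, with

$$
\chi(z_1,z_2)=\frac{2-3x^2+x^3(z_1+z_2)-z_1z_2}{b^3}.
$$

We introduce a parameter $c\ge1$, which will later measure the rotation, and set

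$$
\begin{aligned}
h_c(z_1,z_2)&=2-z_1z_2+c\,\chi(z_1,z_2)\\
&=-\frac{b^3+c}{2b^3}\Big[(z_1-\gamma_+)(z_2-\gamma_-)+(z_1-\gamma_-)(z_2-\gamma_+)\Big].
\end{aligned}\tag{13}
$$

Here $\gamma_\pm$ are the roots of $h_c(z,z)$,

$$
\gamma_\pm(x,c)=\frac{c\,x^3\pm\sqrt{2b^6+c\,b^3(1+3b^2)+c^2b^4(3-b^2)}}{b^3+c}.\tag{14}
$$

At $c=1$ the radicand is $b^3(1+b)^3$, so $\gamma_\pm(x,1)$ are the functions $\gamma_\pm(x)$ of (2). The Hessian of the static entropy is $2\pi w_1w_2h_1$. We write $W(x)=[\gamma_-(x),\gamma_+(x)]$ and record three properties.

**(a)** Since $h_c(x,x)=2-x^2+2cb>0$, we have $\gamma_-(x,c)<x<\gamma_+(x,c)$.

**(b)** At fixed $z$,

$$
\partial_x\chi(z,z)=-\frac{3x(z-x)^2}{b^5}.\tag{15}
$$

Thus $W(x)$ shrinks as $x$ moves away from zero in either direction, starting from $W(0)=[-\sqrt2,\sqrt2]$. It also follows that $\chi(z,z)\le2-z^2$. If $h_c(z,z)\ge0$, then $2-z^2\ge0$, and so

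$$
h_1(z,z)=c^{-1}h_c(z,z)+(1-c^{-1})(2-z^2)\ge0.
$$

Hence $[\gamma_-(x,c),\gamma_+(x,c)]\subseteq W(x)$.

**(c)** For $x\ge0$ let

$$
z_*=1+x-x^2.
$$

Then $z_*<\gamma_+(x,c)$ whenever $x\le\frac12$ or $c\le\frac53$.

To see this, put $t=2x-1$. Then $z_*=(5-t^2)/4$ and $\chi(z_*,z_*)=-bt$, so

$$
h_c(z_*,z_*)=\frac{7+10t^2-t^4}{16}-cbt\ \ge\ \frac{7+9t^2}{16}-cbt.
$$

This is positive for $t\le0$. For $t>0$, the inequality $3b+4x\le5$ gives $b\le1-2t/3$. With $c\le\frac53$, the right side is then at least $(63-240t+241t^2)/144$. This quadratic has negative discriminant and is therefore positive.

### 4.2 Finite emissions

The higher-order terms of $S_{MI}$ will turn out to be moments of the semicircle distribution,

$$
\langle F\rangle=\frac2\pi\int_{-1}^1F(\xi)\sqrt{1-\xi^2}\,d\xi .
$$

Their signs are fixed by the following inequality.

**Lemma 1.** *Let $x,y\ge0$ with $x+y\le1$, and let $k,l\ge0$ be integers with $k+l$ even. Then*

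$$
\mu_{k,l}(x,y)\equiv\big\langle(\xi+x)^k(\xi-y)^l\big\rangle\ge0.
$$

*Proof.* If $k$ and $l$ are even, $\mu_{k,l}>0$. Let both be odd, and write $N=k+l$, $L=x+y$, $u=\xi+x$ and $v=\xi-y$. We prove by induction on $N$ that $\mu_{k,l}>0$ for $L<1$. The case $L=1$ then follows by continuity.

Reflecting $\xi$ gives the symmetry $\mu_{k,l}(x,y)=\mu_{l,k}(y,x)$. All moments of $\xi$ are non-negative, so $\mu_{k,l}\ge\langle\xi^N\rangle>0$ on the axis $y=0$. By symmetry the same holds on $x=0$.

Integration by parts gives $\langle(1-\xi^2)F'\rangle=3\langle\xi F\rangle$. Take $F=u^{k-1}v^l$ and use

$$
1-\xi^2=1-x^2+2xu-u^2=1-y^2-uv+(x-y)v.
$$

The result is

$$
(N+2)\mu_{k,l}=(k-1)(1-x^2)\mu_{k-2,l}+l(1-y^2)\nu+\big[(2k+l+1)x-ly\big]\mu_{k-1,l},\tag{16}
$$

where $\nu=\mu_{k-1,l-1}>0$. The first term on the right is absent for $k=1$, and is otherwise non-negative by the induction hypothesis.

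Suppose that $\mu_{k,l}$ has a zero with $L<1$, and choose one with the smallest $L$. At that zero $x,y>0$, and $\mu_{k,l}\ge0$ on the segment $x+y=L$. The derivative along the segment must vanish, so

$$
k\mu_{k-1,l}+l\mu_{k,l-1}=0.
$$

Since $u-v=L$, we also have $\mu_{k,l-1}-\mu_{k-1,l}=L\nu$. Therefore $\mu_{k-1,l}=-lL\nu/N$. Inserting this in (16) gives

$$
N(1-y^2)\le L\big[(2k+l+1)x-ly\big],\qquad\text{that is,}\qquad N\le kL^2+Nx^2+xL.
$$

Put $\hat x=x/L$ and $\hat y=y/L$, so that $\hat x+\hat y=1$. As $L<1$, this inequality and its mirror image imply

$$
l<N\hat x^2+\hat x,\qquad k<N\hat y^2+\hat y.
$$

Their sum gives $2N\hat x\hat y<1$. By symmetry we may assume $\hat y\le\frac12\le\hat x$. The second inequality and $k\ge1$ give $N\hat y^2>\hat x$. Hence

$$
\hat y>2N\hat x\hat y^2>2\hat x^2\ge\tfrac12,
$$

a contradiction. So $\mu_{k,l}$ has no zero with $L<1$, and it is positive there. ∎

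We can now compare a finite difference with the Hessian.

**Lemma 2.** *Let $0\le x<1$. If $z_1,z_2\ge z_*$, or if $z_1,z_2\le x$, then*

$$
D[K]\le w_1w_2\,\chi(z_1,z_2).\tag{17}
$$

*Proof.* Only $m$ and $e$ enter, and by homogeneity we may take $C=(1,x)$. We may also assume $m>|e|$ at all four states. The general case follows by shrinking the $p_i$ by a common factor at fixed $C$ and letting that factor tend to one.

For a displacement $\delta=(w,q)$ define

$$
\tau=\frac{w-xq}{b^2},\qquad\kappa=\frac{q-xw}{b^2},\qquad T=1+\tau .
$$

Then $w=\tau+x\kappa$. At $C+\delta$ we have $m\pm e=(1\pm x)(T\pm\kappa)$, and so

$$
K(C+\delta)=b\,(T+x\kappa)\sqrt{T^2-\kappa^2}.
$$

The Stieltjes transform of the semicircle distribution reads

$$
\sqrt{T^2-\kappa^2}=T-\frac{\kappa^2}2\Big\langle\frac1{T-\xi\kappa}\Big\rangle .
$$

Writing $T+x\kappa=(T-\xi\kappa)+(\xi+x)\kappa$ inside the average, we obtain

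$$
K(C+\delta)=b\Big(T^2+x\kappa T-\frac{\kappa^2}2\Big)-\frac b2\sum_{n=0}^\infty P_n(\delta),\qquad
P_n=\kappa^3\big\langle(\xi+x)(\xi\kappa-\tau)^n\big\rangle.\tag{18}
$$

The series converges absolutely at each of the four states, because $m>|e|$ at both $C+\delta$ and $C-\delta$ means $|\tau|+|\kappa|<1$.

The first term of (18) is the quadratic Taylor polynomial of $K$, and $P_n$ is homogeneous of degree $n+3$. The terms of odd degree cancel in $D[K]$, leaving

$$
D[K]=w_1w_2\,\chi(z_1,z_2)-b\sum_{n\ \mathrm{odd}}\big[P_n(\delta_+)-P_n(\delta_-)\big].\tag{19}
$$

It suffices to show that, for odd $n$, the polynomial $P_n(t_1p_1+t_2p_2)$ has non-negative coefficients in $t_1,t_2$. Its value at $(\frac12,\frac12)$ is then at least its value at $(\frac12,-\frac12)$, so every bracket in (19) is non-negative.

*Case $z_i\le x$.* As $P_n$ is even, we may evaluate it at $-(t_1p_1+t_2p_2)$. There

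$$
\kappa=\sum_it_iw_i\frac{x-z_i}{b^2},\qquad-\tau=\sum_it_iw_i\frac{1-xz_i}{b^2}.
$$

Both have non-negative coefficients. Since $x\ge0$ and all moments of $\xi$ are non-negative, so does $P_n$.

*Case $z_i\ge z_*=x+b^2$.* At $t_1p_1+t_2p_2$, the linear forms $w$ and

$$
\kappa-w=\sum_it_iw_i\frac{z_i-z_*}{b^2}
$$

have non-negative coefficients, and hence so does $\kappa$. The identity $\xi\kappa-\tau=(\kappa-w)(\xi+x)+w(\xi+x-1)$ gives

$$
P_n=\kappa^3\sum_{l=0}^n\binom nl(\kappa-w)^{n-l}\,w^l\,\mu_{n+1-l,\,l}(x,1-x).
$$

Every moment here is non-negative by Lemma 1. ∎

### 4.3 Static black holes

**Theorem 1.** *Let $J=j_1=j_2=0$, and let the two emissions be of arbitrary size.*

*(i) If $S_{MI}\ge0$, then*

$$
\min_i\frac{q_i}{\omega_i}\le\sqrt g\,\gamma_+(x)\qquad\text{and}\qquad\max_i\frac{q_i}{\omega_i}\ge\sqrt g\,\gamma_-(x).\tag{20}
$$

*(ii) For every $x$, neither constant in (20) can be improved, even for identical quanta.*

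*(iii) Conversely, suppose that the four states are non-extremal, and that $z_1$ and $z_2$ lie in the window $W(e/m)$ of each of them. Then $S_{MI}\ge0$.*

*Proof.* (i) Reversing all charges sends $\gamma_\pm(x)$ to $-\gamma_\mp(x)$, so we may assume $x\ge0$. If (20) fails, then either both $z_i>\gamma_+(x)$ or both $z_i<\gamma_-(x)$. In the first case $z_i>z_*$ by (c), and in the second $z_i<x$ by (a). Lemma 2 applies in both cases, and (6) gives

$$
S_{MI}=2\pi\big(2w_1w_2-q_1q_2+D[K]\big)\le2\pi w_1w_2\,h_1(z_1,z_2).
$$

The right side is negative by (13).

(ii) Fix $C$ and any $z$ in the interior of $W(x)$. Identical quanta with this ratio have $S_{MI}=2\pi w^2h_1(z,z)+O(w^4)$, which is positive for small $w$.

(iii) We have

$$
S_{MI}=\int_0^1\!\!\int_0^1S''_{X-t_1p_1-t_2p_2}(p_1,p_2)\,dt_1dt_2 .
$$

On this parallelogram, $e/m$ lies between its smallest and largest corner values. By (15), $h_1(z_i,z_i)$ attains its minimum over that range at an endpoint. So $z_1$ and $z_2$ lie in the window at every point, and the integrand is non-negative by (13). ∎

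Eq. (20) cannot be strengthened to a bound on each quantum separately. At $x=0$, a soft neutral quantum has $S_{MI}\simeq8\pi w_1w_2>0$ with a soft partner of any charge-mass ratio.

### 4.4 Rotating black holes

Take identical quanta, $p_1=p_2=p$, with $z=q/w$ and arbitrary $j$. Now $C$ is the state between the two emissions, and $D[F]=F(C+p)+F(C-p)-2F(C)$. Write $K_C=K(C)$ and

$$
c=\big(1-J_C^2/K_C^2\big)^{-1/2}.
$$

If $C$ is extremal we put $c=\infty$ and use the limit of (14), namely $\gamma_\pm(x,\infty)=x^3\pm b^2\sqrt{3-b^2}$. These are the roots of $\chi(z,z)$. As before, we choose the sign of the charge so that $x\ge0$.

**Theorem 2.** *For identical quanta of arbitrary size and angular momentum, $S_{MI}\ge0$ implies*

$$
\gamma_-(x,c)\le\frac{q}{\sqrt g\,\omega}\le\max\{\gamma_+(x,c),\,1+x-x^2\}.\tag{21}
$$

*This interval lies in $W(x)$, so (2) holds for every spin. For non-extremal $C$, the lower edge of (21) is always optimal. The upper edge equals $\gamma_+(x,c)$, and is optimal for non-extremal $C$, whenever $x\le\frac12$ or $|J_C|\le\frac45K_C$.*

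*Proof.* Let $C$ be non-extremal and put $\lambda=cJ_C/K_C$, so that $c^2-\lambda^2=1$. For any admissible state $cK-\lambda J\ge0$, and

$$
(cK-\lambda J)^2-(K^2-J^2)=(\lambda K-cJ)^2.\tag{22}
$$

Thus $\sqrt{K^2-J^2}\le cK-\lambda J$, with equality at $C$. Since $D[J]=0$, it follows that

$$
S_{MI}\le2\pi\big(2w^2-q^2+c\,D[K]\big).\tag{23}
$$

If $z$ violates (21), then $z<x$ or $z>z_*$, and also $h_c(z,z)<0$. Lemma 2 and (23) then give $S_{MI}\le2\pi w^2h_c(z,z)<0$.

If $C$ is extremal, admissibility alone gives

$$
K(C+p)+K(C-p)\ge|J_C+j|+|J_C-j|\ge2K_C ,
$$

so $D[K]\ge0$. A violation of (21) would give $D[K]\le w^2\chi(z,z)<0$ by Lemma 2. This proves (21) in all cases. Its inclusion in $W(x)$ follows from (b), and from (c) with $c=1$.

For optimality, fix a non-extremal $C$ and a ratio $z$ strictly between $\gamma_\pm(x,c)$. Choose

$$
j=\frac{J_C}{K_C}\,\big(w\,\partial_mK+q\,\partial_eK\big)_C .
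$$

Then $\lambda K-cJ=O(w^2)$ at $C\pm p$, so by (22) the two sides of (23) differ by $O(w^4)$. Hence $S_{MI}=2\pi w^2h_c(z,z)+O(w^4)$, which is positive for small $w$. Finally, $|J_C|\le\frac45K_C$ means $c\le\frac53$, so (c) identifies the upper edge in the stated cases. ∎

Neither the maximum in (21) nor the assumption of identical quanta can simply be dropped.

For the maximum, take $c=\infty$, $x>\frac12$ and $z=\gamma_+(x,\infty)$. This $z$ is below $z_*\le\frac54$, because $\chi(z_*,z_*)<0$. By (18), $\chi(z,z)=0$ means $2\tau^2+2x\tau\kappa-\kappa^2=0$, and the upper root has

$$
\frac{x\tau}{\kappa}=\frac{x}{x+\sqrt{x^2+2}}>\frac14 .
$$

So $P_1=\kappa^3(\kappa/4-x\tau)<0$, and (19) gives $D[K]>0$ for small $w$. This persists for slightly larger $z$. Sharing $2J_C$ between the states $C\pm p$ in proportion to $K(C\pm p)$ makes both admissible, and then $S_{MI}\ge2\pi(2-z^2)w^2>0$. Finite quanta do therefore escape the soft window in this corner.

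For unequal quanta with angular momentum there is no bound. Around a Schwarzschild state,

$$
S_{MI}\simeq4\pi(2w_1w_2-q_1q_2)-\frac{2\pi j_1j_2}{m^2},
$$

and opposite angular momenta can make this positive for any $z_1$ and $z_2$.

## 5 Summary and Discussion

We have determined the optimal charge-mass window implied by $S_{MI}\ge0$, with no expansion in the size of the quanta or in the distance from extremality. It covers arbitrary pairs of emissions from static black holes, and identical pairs from rotating ones. In particular, every identical pair with $S_{MI}\ge0$ satisfies

$$
\frac{|q|}{\omega}\le\sqrt{2\Big(1+\frac s{e^2}\Big)}.
$$

At $s=0$, the limiting value $\sqrt2$ of Refs. [9, 10] is thus an exact bound for the whole Kerr-Newman family. Since (11) depends only on the total energy and charge emitted, Theorem 1 also applies to two consecutive blocks of radiation, each containing many quanta.

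The scalar hair raises the upper bound. At fixed ADM mass and positive charge of the state $C$, increasing $s$ increases $g$ and decreases $x$. By (b), $\sqrt g\,\gamma_+(x)$ then increases. The difference from (1) can be large. For soft quanta with $e=E/10$ and $s=e^2$, Eq. (1) gives about $0.10$, whereas (2) gives about $2.0$.

The third-law obstruction to discharge proposed in Ref. [12] also disappears. By (10), $s$ vanishes together with $e$, and the temperature of a static black hole tends to the finite value $1/(8\pi gE)$.

The closed form explains the numerical findings of Refs. [9, 11]. The upper edge falls from $\sqrt2$ to $1$ as $x$ goes from $0$ to $1$. The centre of the window, $x^3/(1+b^3)$, is the ratio of maximal mutual information found by Kim and Wen. Because

$$
h_1(0,0)=\frac{(1+b)^2(2b-1)}{b^3},
$$

the lower edge is positive exactly for $x>\sqrt3/2$. The agreement with the Davies point noticed in Ref. [11] is therefore exact. It is the point at which lines of constant charge become null in the Ruppeiner metric [14]. By Theorem 1, two neutral quanta of any size have $S_{MI}<0$ whenever the state $C$ lies beyond it.

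Our results concern the tunneling exponent, so greybody factors and other prefactors are not included. Also, $S_{MI}$ is a logarithmic ratio of rates for a specified pair of quanta. Its non-negativity is the hypothesis of Ref. [9], and does not follow from that of the averaged Shannon mutual information. Without that hypothesis, the theorems state which pairs are necessarily anticorrelated in this sense. Finally, when both $x>\frac12$ and $|J_C|>\frac45K_C$, the bound (21) remains valid, but we have not shown that its upper edge is always the best one at the given spin.
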